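\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}
\newcommand{\constPMC}{1.734601}

\title{Finding Induced Chordal Subgraphs via Minimal Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Potential maximal cliques were used by Fomin and Villanger to design exact algorithms for finding large induced subgraphs of bounded treewidth. We show that they remain useful when the subgraph we look for may have cliques of linear size. We prove that a maximum induced chordal subgraph of an $n$-vertex graph can be found in time $\cO(1.791^n)$, and a maximum induced \emph{connected} chordal subgraph in time $\cO(1.814^n)$. The previous bound for the first problem was $\cO(2^{\lambda n})$ with a constant $\lambda$ barely smaller than one. The second result answers a question of Bliznets, Fomin, Pilipczuk, and Villanger, who asked whether the connected problem can be solved faster than by trying all $2^n$ vertex subsets.
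\end{abstract}

\section{Introduction}

Many basic algorithmic problems ask for a largest induced subgraph of a given graph $G$ that belongs to a fixed class $\mathcal{C}$. Edgeless graphs give \textsc{Maximum Independent Set}, and acyclic graphs give \textsc{Maximum Induced Forest}. This paper concerns chordal graphs, in which every induced cycle is a triangle. The corresponding problem is \textsc{Maximum Induced Chordal Subgraph}, better known in its complementary form as \textsc{Chordal Vertex Deletion}. All three problems are NP-hard \cite{LewisY80}.

If membership in $\mathcal{C}$ can be tested in polynomial time, then inspecting all vertex subsets of an $n$-vertex graph solves the problem in time $2^n n^{\cO(1)}$. For which classes this can be improved is a long-standing question, see \cite{FominTV15}. Most of the progress concerns sparse classes. A maximum independent set can be found in time $1.1996^n n^{\cO(1)}$ \cite{XiaoN17}. Razgon \cite{Razgon06} was the first to go below $2^n$ for forests. Fomin and Villanger \cite{FominV10} obtained the bound $\cO(1.7347^n)$ for subgraphs of any fixed treewidth, and Fomin, Todinca, and Villanger \cite{FominTV15} extended it to such subgraphs with additional properties expressible in logic. Pilipczuk and Pilipczuk \cite{PilipczukP12} broke the $2^n$-barrier for subgraphs of fixed degeneracy.

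Chordal graphs can be arbitrarily dense, so none of these results applies to them. The closest work to ours is that of Bliznets, Fomin, Pilipczuk, and Villanger \cite{BliznetsFPV16}, who found a maximum induced chordal subgraph in time $\cO(2^{\lambda n})$ for some $\lambda<1$. Their algorithm combines several stages of branching with a meet-in-the-middle step, and the saving $1-\lambda$ is tiny. It also needs the class to be hereditary, and they asked whether a maximum induced \emph{connected} chordal subgraph can be found faster than in time $2^n$. Another route to exact algorithms is monotone local search \cite{FominGLS19}. It needs a parameterized algorithm that is single-exponential in the number $k$ of deleted vertices, while the algorithm of Cao and Marx \cite{CaoM16} for \textsc{Chordal Vertex Deletion} takes time $2^{\cO(k\log k)}n^{\cO(1)}$. To our knowledge, the bound of \cite{BliznetsFPV16} has not been improved and the question has remained open.

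We return to the idea behind \cite{FominV10}: a separator of the unknown solution extends to a separator of the whole input graph, and the latter can be taken from the list of potential maximal cliques. For a solution of bounded treewidth, the part of the separator that lies in the solution is small and can be guessed at polynomial cost. For a chordal solution this part is a clique, possibly of linear size, and guessing it separately for every potential maximal clique is too expensive. We therefore guess in the opposite order. Call a clique $K$ of the solution $F$ \emph{central} if no component of $G[F\sm K]$ has more than half of the vertices of $F\sm K$. Call a vertex set $Y$ a \emph{container} for $K$ if $Y\cap F=K$. Our first result says that once these two sets are known, potential maximal cliques are needed only outside the container.

\begin{itemize}
\item Given a central clique of an optimal solution and a container $Y$ for it, a maximum induced chordal subgraph can be found in time $\constPMC^{\,n-|Y|}n^{\cO(1)}$ (Section~\ref{sec:chordal}).
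\end{itemize}
The second result says that containers are cheap to guess.
\begin{itemize}
\item One can construct $2^{o(n)}$ vertex sets such that every induced chordal subgraph has a central clique with a container among them (Section~\ref{sec:enum}).
\end{itemize}

A large container may hold many cliques, but it also leaves a small graph to work on, and the two effects nearly cancel. What remains is a factor of $1.1586^{\omega(G)}$, where $\omega(G)$ is the clique number of $G$. When $\omega(G)$ is large, a reduction to \textsc{Maximum Independent Set} is faster. The better of the two algorithms finds a maximum induced chordal subgraph in time $\cO(1.791^n)$.

Neither algorithm depends much on heredity. After minor changes they handle connectivity and vertex weights (Section~\ref{sec:connected}). In this way we find a maximum induced connected chordal subgraph in time $\cO(1.814^n)$, which answers the question from \cite{BliznetsFPV16}. All our algorithms are deterministic and use exponential space.

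Several ingredients come from earlier work. The distinction between graphs with and without a large clique, the treatment of a large clique through its bounded intersection with every obstruction, and the use of a balanced clique separator of the solution all appear in \cite{BliznetsFPV16}. Such separators go back to Gilbert, Rose, and Edenbrandt \cite{GilbertRE84}. The word container is borrowed from Abrishami et al.~\cite{AbrishamiCPRS21}, who used supersets of potential maximal cliques with the same trace on the solution to obtain polynomial algorithms on hereditary classes.

\section{Preliminaries}

All graphs are finite, simple, and undirected. The input graph is $G=(V,E)$ and has $n\geq 1$ vertices. For a graph $H$ and a set $S\subseteq V(H)$, we write $H[S]$ for the subgraph induced by $S$ and $H\sm S$ for $H[V(H)\sm S]$. The set $N_H(S)$ consists of the vertices outside $S$ that have a neighbor in $S$, and $N_H[S]=N_H(S)\cup S$. The subscript is dropped when the graph is clear. Components are identified with their vertex sets, and a nonempty set $C$ is \emph{connected} if $H[C]$ is. The empty set counts as a clique.

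A \emph{hole} is an induced cycle with at least four vertices. A graph is \emph{chordal} if it has no hole, which can be tested in linear time \cite{RoseTL76}. We call $F\subseteq V$ chordal if $G[F]$ is chordal. A \emph{minimal triangulation} of $H$ is a chordal graph obtained by adding an inclusion-minimal set of edges to $H$.

A \emph{tree decomposition} of $H$ assigns a \emph{bag} $X_i\subseteq V(H)$ to every node $i$ of a tree, so that every edge of $H$ has both ends in some bag and the bags containing any given vertex form a nonempty subtree. It follows that the bags meeting a connected set form a subtree, and that every clique lies in some bag. A chordal graph has a \emph{clique tree}, that is, a tree decomposition whose bags are its maximal cliques \cite{Gavril74}.

A \emph{potential maximal clique} of $H$ is a maximal clique of some minimal triangulation of $H$. The set of all of them is denoted by $\Pi_H$. We rely on three known results.

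\begin{theorem}[Bouchitt\'e and Todinca \cite{BouchitteT01}]\label{thm:BT}
A nonempty set $\Omega\subseteq V(H)$ is a potential maximal clique of $H$ if and only if
\begin{enumerate}
\item[{\rm 1.}] no component $C$ of $H\sm\Omega$ has $N(C)=\Omega$, and
\item[{\rm 2.}] for any two nonadjacent vertices of $\Omega$, there is a component $C$ of $H\sm\Omega$ such that $N(C)$ contains both.
\end{enumerate}
\end{theorem}

\begin{theorem}[Fomin and Villanger \cite{FominV10}]\label{thm:FV}
For an $h$-vertex graph $H$, the set $\Pi_H$ can be listed in time $\cO(\constPMC^h)$.
\end{theorem}

\begin{theorem}\label{thm:IS}
In an $h$-vertex graph, a maximum independent set can be found in time $1.1996^h h^{\cO(1)}$ {\rm\cite{XiaoN17}}, and all maximal independent sets can be listed in time $3^{h/3}h^{\cO(1)}$ {\rm\cite{MoonM65,TsukiyamaIAS77}}.
\end{theorem}

We say that a connected set $C$ is \emph{small in $H$} if
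\[
2|C|+|N_H(C)|\leq |V(H)|,
\]
or equivalently, if at least $|C|$ vertices of $H$ lie outside $N_H[C]$. Let $\varphi=(1+\sqrt5)/2<1.6181$. The counting argument in the next lemma is that of Fomin and Villanger \cite{FominV12}.

\begin{lemma}\label{le:small}
Let $H$ be a graph with $h$ vertices.
\begin{enumerate}
\item[{\rm 1.}] If $C$ is small and $v\in C$, then every component of $H[C\sm\{v\}]$ is small.
\item[{\rm 2.}] All small sets can be listed in time $\varphi^h h^{\cO(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A component $C'$ of $H[C\sm\{v\}]$ has $|C'|\leq |C|-1$ and $N(C')\subseteq N(C)\cup\{v\}$. This gives the first claim.

For the second, fix a vertex $v$ and start with $C=\{v\}$ and $Z=\emptyset$. While $N(C)\sm Z$ is nonempty, take its first vertex and branch on whether to add it to $C$ or to $Z$. Abandon a branch as soon as $2|C|+|Z|>h$, and otherwise output $C$ when $Z=N(C)$. This outputs exactly the small sets containing $v$. The two branches decrease $h-2|C|-|Z|$ by two and by one, respectively, so the search tree has $\cO(\varphi^h)$ nodes.
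\end{proof}

We also need a form of the standard fact that every tree decomposition has a balanced bag.

\begin{lemma}\label{le:sink}
Every tree decomposition of $H$ has a bag $X$ such that all components of $H\sm X$ are small in $H$.
\end{lemma}
\begin{proof}
For an edge $ij$ of the tree, let $S=X_i\cap X_j$. Let $B_i$ be the set of vertices outside $S$ that occur in a bag on the side of $i$, and define $B_j$ likewise. The sets $B_i$, $S$, and $B_j$ partition $V(H)$. Direct the edge towards $j$ if $|B_j|>|B_i|$, towards $i$ if $|B_i|>|B_j|$, and arbitrarily otherwise.

Let $j$ be a node without outgoing edges, and let $C$ be a component of $H\sm X_j$. The bags meeting $C$ form a subtree that avoids $j$, so they all lie on the side of $i$ for a single edge $ij$. Then $C\subseteq B_i$ and $N(C)\subseteq X_j\cap(B_i\cup S)=S$. Hence $2|C|+|N(C)|\leq 2|B_i|+|S|\leq |V(H)|$.
\end{proof}

\section{Induced chordal subgraph}\label{sec:chordal}

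This section gives two algorithms. The first needs a central clique with a container, and the second needs a large clique of $G$. Recall that a clique $K\subseteq F$ is \emph{central in $F$} if $2|D|\leq |F\sm K|$ for every component $D$ of $G[F\sm K]$.

The following lemma turns a separation of the solution into a separation of the host graph. It plays the role of the lemma on compatible triangulations in \cite{FominV10}. As in the work of Lokshtanov, Vatshelle, and Villanger \cite{LokshtanovVV14}, we use a triangulation that adds no edge at the solution.

\begin{lemma}\label{le:extend}
Let $H$ be a graph with at least one vertex, and let $A\subseteq V(H)$ be such that every component of $H[A]$ is small in $H$. Then there is a set $\Omega\subseteq V(H)\sm A$ such that
\begin{itemize}
\item every component of $H\sm\Omega$ is small in $H$, and
\item $\Omega\in\Pi_H$, or $\Omega=N_H(C)$ for some set $C$ that is small in $H$.
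\end{itemize}
\end{lemma}
\begin{proof}
If $A=V(H)$, take $\Omega=\emptyset$, which is the neighborhood of any component of $H$. Otherwise, let $H^*$ be obtained from $H\sm A$ by completing $N_H(D)$ into a clique for every component $D$ of $H[A]$. Take a clique tree of a minimal triangulation of $H^*$. For every component $D$ of $H[A]$, choose a bag of this clique tree that contains $N_H(D)$, and attach to it a new leaf with bag $N_H[D]$. The result is a tree decomposition of $H$. Let $X$ be the bag given by Lemma~\ref{le:sink}.

Suppose that $X=N_H[D]$ is one of the new bags. We put $\Omega=N_H(D)$, which is disjoint from $A$. The components of $H\sm\Omega$ are $D$ and the components of $H\sm X$, and all of them are small.

Now suppose that $X$ is a bag of the clique tree. Then $X\in\Pi_{H^*}$ and $X\cap A=\emptyset$, and we put $\Omega=X$. If $X=N_H(C)$ for some component $C$ of $H\sm X$, then we are done because $C$ is small. Otherwise $X$ satisfies the first condition of Theorem~\ref{thm:BT} in $H$, and it remains to verify the second.

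Let $x,y\in X$ be nonadjacent in $H$. If they are adjacent in $H^*$, then $x,y\in N_H(D)$ for a component $D$ of $H[A]$, and the component of $H\sm X$ containing $D$ is adjacent to both. If they are not, then Theorem~\ref{thm:BT} gives a component $C^*$ of $H^*\sm X$ with $x,y\in N_{H^*}(C^*)$. Every edge of $H^*$ is an edge of $H$ or can be replaced by a path of $H$ whose inner vertices are in $A$, and hence outside $X$. Therefore $C^*$ lies in a single component $C$ of $H\sm X$, and $x,y\in N_H(C)$.
\end{proof}

We can now state the first algorithm.

\begin{theorem}\label{thm:dp}
Let $G$ be given together with a set $Y\subseteq V$, a clique $K\subseteq Y$, and the set $\Pi_{G\sm Y}$. In time
\[
\bigl(|\Pi_{G\sm Y}|+\varphi^{\,n-|Y|}\bigr)\, n^{\cO(1)}
\]
one can find a chordal set that is at least as large as every chordal set $F$ such that $F\cap Y=K$ and $K$ is central in $F$.
\end{theorem}
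\begin{proof}
Let $H=G\sm Y$. We may assume that $H$ has a vertex, since otherwise $K$ itself is an answer. Call a connected set $D\subseteq V(H)$ \emph{good} if $K\cup D$ is chordal, and call $A\subseteq V(H)$ \emph{admissible} if every component of $H[A]$ is good. In particular, the empty set is admissible.

If $A$ is admissible, then $K\cup A$ is chordal. Indeed, a hole of $G[K\cup A]$ meets the clique $K$ in at most two vertices, and if there are two, then they are consecutive. So the rest of the hole is connected and lies in one component $D$ of $H[A]$, which contradicts the goodness of $D$. Thus it suffices to find a large admissible set. We do this in two steps.

\medskip
\noindent\textbf{Step~1: Small sets.}
For a set $C$ that is small in $H$, let $\alpha(C)$ be the maximum size of an admissible subset of $C$. Put $\beta(C)=|C|$ if $C$ is good, and $\beta(C)=0$ otherwise. Then
\begin{equation}\label{eq:rec}
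\alpha(C)=\max\Bigl\{\beta(C),\ \max_{v\in C}\ \sum_{C'}\alpha(C')\Bigr\},
\end{equation}
where $C'$ ranges over the components of $H[C\sm\{v\}]$. To see this, note that $C$ itself is admissible exactly when it is good, and that every other subset of $C$ misses some vertex $v$. A subset of $C\sm\{v\}$ is admissible if and only if its intersection with each $C'$ is admissible.

By Lemma~\ref{le:small}, all sets $C'$ in \eqref{eq:rec} are small. So we can list the small sets, store them in a trie, and evaluate \eqref{eq:rec} in order of increasing size. With each value we keep an admissible set attaining it. This step takes time $\varphi^{\,n-|Y|}n^{\cO(1)}$.

\medskip
\noindent\textbf{Step~2: Choosing a separator.}
We go through all sets $\Omega$ that belong to $\Pi_H$ or are neighborhoods of small sets. If every component of $H\sm\Omega$ is small, we form the union of the admissible sets stored for these components. There are no edges between distinct components, so the union is admissible. We return $K\cup A^*$, where $A^*$ is the largest union found, or the empty set if there was none. Each $\Omega$ takes polynomial time, which gives the claimed bound.

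\medskip
To prove correctness, let $F$ be as in the statement and put $A=F\sm K$. Since $F\cap Y=K$, we have $A\subseteq V(H)$, and since $F$ is chordal, $A$ is admissible. Let $D$ be a component of $H[A]$. The set $A\sm D$ lies outside $N_H[D]$, and it has at least $|D|$ vertices because $K$ is central. Hence $D$ is small in $H$.

Lemma~\ref{le:extend} now gives a set $\Omega$ that is examined in Step~2, is disjoint from $A$, and leaves only small components. For each component $C$ of $H\sm\Omega$, the set $A\cap C$ is a union of components of $H[A]$ and so is admissible. Therefore
\[
|A^*|\geq \sum_C\alpha(C)\geq\sum_C|A\cap C|=|A|. \qedhere
\]
\end{proof}

The second algorithm is a quantitative version of the large-clique step of \cite{BliznetsFPV16}.

\begin{theorem}\label{thm:large}
Given $G$ and a clique $Q$ of size $q$, a maximum chordal set can be found in time $2^{n-q}\,1.1996^{\,q}\,n^{\cO(1)}$.
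\end{theorem}
\begin{proof}
For each chordal set $X\subseteq V\sm Q$ we build a graph $\Gamma_X$. Its vertices are those $x\in Q$ for which $X\cup\{x\}$ is chordal. Two of them, $x$ and $y$, are adjacent if $X\cup\{x,y\}$ is not chordal. No hole has three vertices in $Q$. Hence, for $J\subseteq Q$, the set $X\cup J$ is chordal if and only if $J$ is an independent set of $\Gamma_X$. We compute a maximum independent set $J$ of every $\Gamma_X$ by Theorem~\ref{thm:IS} and return the largest set $X\cup J$.
\end{proof}

\section{Connected induced chordal subgraph}\label{sec:connected}

We now adapt both algorithms to solutions that must be connected. At the same time we allow nonnegative integer vertex weights, and we suppress polynomial factors in their bit length. The empty set is regarded as a feasible solution of weight zero. Centrality and smallness still refer to cardinalities.

\begin{theorem}\label{thm:conn}
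Let $G$ be an $n$-vertex graph with nonnegative vertex weights.
\begin{enumerate}
\item[{\rm 1.}] Given $Y$, $K$, and $\Pi_{G\sm Y}$ as in Theorem~\ref{thm:dp}, and within the time stated there, one can find a feasible solution that is at least as heavy as every connected chordal set $F$ such that $F\cap Y=K$ and $K$ is central in $F$.
\item[{\rm 2.}] Given a clique $Q$ of size $q$, a connected chordal set of maximum weight can be found in time $2^{n-q}\,3^{q/3}\,n^{\cO(1)}$.
\end{enumerate}
Both statements also hold if connectivity is not required.
\end{theorem}
\begin{proof}
For the first statement we change the proof of Theorem~\ref{thm:dp} in two places. Sizes are replaced by weights in $\alpha$, in $\beta$, and in the choice of $A^*$. Also, a connected set $D$ is now good if $K\cup D$ is chordal \emph{and} $D$ has a neighbor in $K$.

The justification of \eqref{eq:rec} did not use that subsets of good sets are good, so the recurrence remains valid. If $A$ is admissible, then $K\cup A$ is chordal as before. It is also connected or empty, because $K$ is a clique and every component of $H[A]$ has a neighbor in $K$.

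Conversely, let $F$ be a connected chordal set with $F\cap Y=K$ and $K$ central in $F$. Then $K\neq\emptyset$, since otherwise centrality would give $2|F|\leq|F|$. As $F$ is connected, every component of $G[F\sm K]$ has a neighbor in $K$. So $F\sm K$ is admissible, and the rest of the proof is unchanged.

For the second statement we use the graphs $\Gamma_X$ from the proof of Theorem~\ref{thm:large}. For each chordal $X\subseteq V\sm Q$, the candidates are $X$ itself and the sets $X\cup J$, where $J$ is a \emph{maximal} independent set of $\Gamma_X$. All candidates are chordal, and we return the heaviest feasible one. Theorem~\ref{thm:IS} gives the running time.

Let $F$ be an optimal solution and $X=F\sm Q$. If $F\cap Q=\emptyset$, then $F$ is a candidate. Otherwise, extend $F\cap Q$ to a maximal independent set $J$ of $\Gamma_X$. Every vertex of $J\sm F$ is adjacent in $G$ to the vertices of the nonempty set $F\cap Q$. So the candidate $X\cup J$ is connected and at least as heavy as $F$.

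Without the connectivity requirement, we keep the original definition of good sets and accept all candidates.
\end{proof}

\section{Enumerating central cliques}\label{sec:enum}

In this section we construct the containers and count the cliques inside them. Fix an ordering of $V$, let $V_j$ be the set of its first $j$ vertices, and put $r=\lfloor\sqrt n\,\ln n\rfloor+2$. For $T,U\subseteq V$ with $T\neq\emptyset$, define
\[
Y(T,U)=U\cup\bigcap_{x\in T}N_G[x].
\]
The family $\cY$ consists of all sets
\[
Y(T,U)\cap\bigl(N_G(u)\cup V_j\bigr),
\qquad\text{where } 1\leq |T|\leq r,\quad |U|\leq r,\quad u\in V,\quad 0\leq j\leq n.
\]
It has $n^{\cO(r)}=2^{o(n)}$ members and can be listed in time $2^{o(n)}$. Taking $j=n$ shows that it contains the sets $Y(T,U)$ themselves.

The proof that $\cY$ is sufficient rests on two lemmas. The first is a well-known property of chordal graphs.

\begin{lemma}\label{le:complete}
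Let $M$ be a maximal clique of a chordal graph $R$, and let $D$ be a component of $R\sm M$. Then some vertex $u\in D$ satisfies $N_R(u)\cap M=N_R(D)$. Moreover, $N_R(D)\neq M$.
\end{lemma}
\begin{proof}
Choose $u\in D$ with the largest number of neighbors in $M$, and suppose that some $s\in N_R(D)$ is not adjacent to $u$. Let $u=p_0,p_1,\ldots,p_\ell=s$ be a shortest path from $u$ to $s$ in $R[D\cup\{s\}]$. This path is induced. Every $z\in N_R(u)\cap M$ lies outside the path and is adjacent to both of its ends. If $z$ missed a vertex of the path, then $z$ and the subpath between the nearest neighbors of $z$ on either side of that vertex would form a hole. So $p_{\ell-1}\in D$ is adjacent to $s$ and to all of $N_R(u)\cap M$, contrary to the choice of $u$.

Finally, if $N_R(D)=M$, then $M\cup\{u\}$ is a clique, contrary to the maximality of $M$.
\end{proof}

\begin{lemma}\label{le:maximal}
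Let $F\subseteq V$ be a nonempty chordal set, and let $M$ be a maximal clique of $G[F]$. Then $Y(T,U)\cap F=M$ for some $T,U\subseteq V$ with $1\leq|T|\leq r$ and $|U|\leq r$.
\end{lemma}
\begin{proof}
Let $R=G[F]$. Suppose first that some $w\in F\sm M$ has at most $\sqrt n$ non-neighbors in $M$. Let $D$ be the component of $R\sm M$ containing $w$, and put $S=N_R(D)$. By Lemma~\ref{le:complete}, there are a vertex $u\in D$ adjacent to all of $S$ and a vertex $x\in M\sm S$. We have $S\subseteq N_R[u]\subseteq D\cup S$, while $N_R[x]$ contains $S$ and is disjoint from $D$. Thus $N_G[u]\cap N_G[x]\cap F=S$. The set $M\sm S$ consists of non-neighbors of $w$, so it has at most $\sqrt n\leq r$ vertices. We take $T=\{u,x\}$ and $U=M\sm S$.

Now suppose that every $w\in F\sm M$ has more than $\sqrt n$ non-neighbors in $M$. Draw $r$ vertices of $M$ independently and uniformly at random, and let $T$ be the set of vertices drawn. A fixed $w\in F\sm M$ is adjacent to all of $T$ with probability at most $(1-1/\sqrt n)^r\leq e^{-r/\sqrt n}<1/n$. Hence, for some outcome, no vertex of $F\sm M$ is adjacent to all of $T$. For this $T$ we have $Y(T,\emptyset)\cap F=M$.
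\end{proof}

A chordal graph need not have a central clique that is maximal. The term $N_G(u)\cup V_j$ in the definition of $\cY$ allows us to shrink a maximal clique until it becomes central.

\begin{theorem}\label{thm:containers}
For every nonempty chordal set $F\subseteq V$ there is $Y\in\cY$ such that $Y\cap F$ is a central clique in $F$.
\end{theorem}
\begin{proof}
Let $R=G[F]$. Lemma~\ref{le:sink}, applied to a clique tree of $R$, gives a maximal clique $M$ such that all components of $R\sm M$ are small in $R$. Let $Y(T,U)$ be the set that Lemma~\ref{le:maximal} provides for $M$. If $M$ is central in $F$, we are done.

Otherwise, $R\sm M$ has a component $D$ with $|D|>|F\sm(M\cup D)|$. By Lemma~\ref{le:complete}, some $u\in D$ has $N_R(u)\cap M=N_R(D)$. For $0\leq j\leq n$ put
\[
K_j=M\cap\bigl(N_G(u)\cup V_j\bigr)\qquad\text{and}\qquad a_j=|F\sm(K_j\cup D)|.
\]
Every $K_j$ is a clique containing $N_R(D)$, so $D$ is a component of $R\sm K_j$. Since $K_0=N_R(D)$ and $D$ is small in $R$, we have $a_0\geq|D|$. Since $K_n=M$, we have $a_n<|D|$. Consecutive values of $a_j$ differ by at most one, so $a_j=|D|$ for some $j$.

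For this $j$ we have $|F\sm K_j|=2|D|$, and every component of $R\sm K_j$ has at most $|D|$ vertices. Thus $K_j$ is central in $F$. The set $Y(T,U)\cap(N_G(u)\cup V_j)$ belongs to $\cY$ and meets $F$ exactly in $K_j$.
\end{proof}

The number of cliques in a container is bounded by a classical theorem of Zykov \cite{Zykov49}. We include the short symmetrization proof.

\begin{lemma}\label{le:zykov}
Let $q\geq1$. A graph with $y$ vertices and no clique of size $q+1$ has at most $(1+y/q)^q$ cliques.
\end{lemma}
\begin{proof}
Assign a variable $z_v$ to every vertex, and let $P=\sum_K\prod_{v\in K}z_v$, where $K$ ranges over all cliques. When all variables equal one, $P$ is the number of cliques. If $u$ and $v$ are nonadjacent, then no monomial contains both $z_u$ and $z_v$. So we can move the whole value of one of these two variables to the other, in a suitable direction, without decreasing $P$. Repeating this while two nonadjacent vertices have positive values, we reach an assignment of total value $y$ supported on a clique. At that point $P=\prod_v(1+z_v)\leq(1+y/q)^q$ by the inequality of arithmetic and geometric means.
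\end{proof}

\begin{theorem}\label{thm:omega}
A chordal set of maximum weight and a connected chordal set of maximum weight can both be found in time $\constPMC^{\,n}\cdot 1.1586^{\,\omega(G)}\cdot 2^{o(n)}$.
\end{theorem}
\begin{proof}
For every $Y\in\cY$ we list $\Pi_{G\sm Y}$ by Theorem~\ref{thm:FV}. We also list the cliques $K\subseteq Y$ by backtracking, in polynomial time per clique. For every pair $(Y,K)$ we run the first algorithm of Theorem~\ref{thm:conn}, and we return the heaviest set obtained. Every set obtained is feasible. By Theorem~\ref{thm:containers}, one of the pairs consists of a central clique of an optimal solution and a container for it. Hence the output is optimal.

Let $c=\constPMC$, $q=\omega(G)$, and $y=|Y|$. Since $\varphi<c$, Lemma~\ref{le:zykov} shows that the time spent on $Y$ is, up to a polynomial factor, at most
\[
\Bigl(1+\frac yq\Bigr)^{q}c^{\,n-y}
= c^{\,n}\Bigl(\bigl(1+\tfrac yq\bigr)\,c^{-y/q}\Bigr)^{q}.
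\]
The function $(1+x)c^{-x}$ attains its maximum when $1+x=1/\ln c$, and this maximum is $c/(e\ln c)<1.1586$. As $|\cY|=2^{o(n)}$, the theorem follows.
\end{proof}

It remains to choose between this algorithm and the one for large cliques. We can afford to compute a maximum clique of $G$ first, by applying Theorem~\ref{thm:IS} to the complement of $G$.

\begin{corollary}\label{cor:chordal}
A maximum induced chordal subgraph of an $n$-vertex graph can be found in time $\cO(1.791^n)$.
\end{corollary}
\begin{proof}
If $\omega(G)\leq 0.2163\,n$, we use Theorem~\ref{thm:omega} with unit weights. Otherwise we use Theorem~\ref{thm:large} with a maximum clique. The bound follows from
\[
\constPMC\cdot1.1586^{0.2163}<1.7908
\qquad\text{and}\qquad
2\cdot(1.1996/2)^{0.2163}<1.7908. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:connected}
A maximum induced connected chordal subgraph of an $n$-vertex graph can be found in time $\cO(1.814^n)$. The same bound holds for nonnegative vertex weights, with or without the connectivity requirement.
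\end{corollary}
\begin{proof}
If $\omega(G)\leq 0.3\,n$, we use Theorem~\ref{thm:omega}. Otherwise we use the second algorithm of Theorem~\ref{thm:conn} with a maximum clique. The bound follows from
\[
\constPMC\cdot1.1586^{0.3}<1.8132
\qquad\text{and}\qquad
2^{0.7}\cdot3^{0.1}<1.8132. \qedhere
\]
\end{proof}

\section{Conclusion and open questions}

We have shown that potential maximal cliques give exact algorithms for induced subgraphs of unbounded treewidth, provided that a separator of the solution is first placed in a container. This lowers the running time for \textsc{Maximum Induced Chordal Subgraph} to $\cO(1.791^n)$ and breaks the $2^n$-barrier for its connected version.

Theorem~\ref{thm:dp} uses the fact that gluing chordal graphs along a clique yields a chordal graph. This fails for interval graphs and for strongly chordal graphs. For the former, the algorithm of \cite{BliznetsFPV16} applies, and it would be good to obtain a bound comparable to ours. For the latter, it is asked in \cite{BliznetsFPV16} whether brute force can be beaten at all, and our method does not answer that question.

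Another question is whether large cliques have to cost anything. When $\omega(G)=o(n)$, Theorem~\ref{thm:omega} gives the time $\constPMC^{\,n+o(n)}$, which matches the bound of \cite{FominV10} for subgraphs of bounded treewidth. Can the factor $1.1586^{\,\omega(G)}$ be removed for all graphs? Independently of this, a faster enumeration of potential maximal cliques would improve both of our bounds.

\end{document}
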